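\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheorem{myprop}{Proposition}
\newtheorem{mylemma}{Lemma}
\newtheorem{myremark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Sum Rate Loss of Rate-Splitting in the Two-Receiver MISO Broadcast Channel: A Short Proof without Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
Hao, Wu and Clerckx gave a closed-form upper bound on the ergodic sum rate that Rate-Splitting (RS) with quantized feedback loses against zero-forcing with perfect channel knowledge, in the two-receiver Multiple-Input-Single-Output (MISO) Broadcast Channel. Their derivation neglects part of the interference seen by the common message and then approximates the distribution of its Signal-to-Interference-plus-Noise-Ratio (SINR). In this paper, we give a short proof of the same bound which never computes that distribution and makes no approximation. Firstly, we add the rates before bounding them, so that the unwanted interference terms can be dropped by monotonicity. Secondly, we show that replacing the private channel gains by independent copies can only lower the mean logarithm of the resulting SINR. What remains is the minimum of two independent exponential variables. The bound thus holds in the exact model for every number of antennas, feedback budget, transmit power and power split.
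\end{abstract}

\section{Introduction}
A multi-antenna transmitter needs accurate channel state information (CSIT) to keep its receivers from interfering with each other. For Zero-Forcing Beamforming (ZFBF) with Random Vector Quantization (RVQ), Jindal \cite{Jin06} bounded the rate lost to quantization and showed that a fixed feedback budget makes the rate saturate. Rate-Splitting (RS) avoids the saturation by spending part of the power on a common message that both receivers decode \cite{Yang13}.

Hao, Wu and Clerckx \cite{Hao15} quantified this benefit at finite Signal-to-Noise-Ratio (SNR). Their main result, \cite[Proposition 1]{Hao15}, bounds the sum rate loss of the scheme they call RS-S, and their power allocation and feedback scaling law for equal feedback qualities are deduced from it. The difficulty lies in the common message, whose SINR is the minimum of two ratios of dependent channel gains. In \cite{Hao15}, the residual interference is first removed from these ratios by an assumption. The joint distribution of the two remaining gains of a receiver is then computed and replaced by the product of its marginals. An order-statistics inequality and a comparison lemma are invoked for the minimum, and the logarithm is finally integrated against the resulting density. The approximations are supported by simulation.

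Later analyses of RS with a random common precoder, such as \cite{Dizdar21,Chen26} for outdated CSIT, also work with approximate SINR distributions. We are not aware of an earlier proof of \cite[Proposition 1]{Hao15} in the exact model. In this paper, we show that the distribution of the SINR is not needed. The proof rests on the following observations.
\begin{itemize}
\item The denominators of the common SINRs are the numerators in the private rates. Once the rates are added, the residual interference can therefore be deleted from both places by a pointwise inequality.
\item If the private gains are replaced by independent copies, the common SINR is conditionally exponential, and the constant in the bound can be read off.
\item This replacement does not increase the mean logarithm of the common SINR. For one receiver, this is the positive dependence of two Gaussian magnitudes. The interaction between the two replacements is the integral of a square.
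\end{itemize}
The first two observations already give the bound under the independence approximation of \cite{Hao15}. The third removes that approximation.

Section \ref{sec:SM} describes the model. Section \ref{sec:RS} states two lemmas, the bound and its consequence for the feedback overhead, and Section \ref{sec:con} concludes. The proofs are collected in the Appendix, and use no lemma of \cite{Hao15}.

Notations: Vectors and matrices are in bold, $(\cdot)^H$ is the conjugate transpose, and $\bar{\bh}=\bh/\|\bh\|$. An isotropic unit vector is one drawn uniformly from the unit sphere of the space in question. ${\rm Exp}(r)$ is the exponential distribution with mean $1/r$, and $\gamma$ is Euler's constant. Throughout, $\{k,j\}=\{1,2\}$.

\section{System Model}\label{sec:SM}
We use the model of \cite{Hao15}. A transmitter with $M\geq2$ antennas and power $P>0$ serves two single-antenna receivers. Receiver $k$ observes $\bh_k^H\mathbf{s}$ in unit-variance Gaussian noise, where $\mathbf{s}$ is the transmitted vector and $\bh_1,\bh_2\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_M)$ are independent.

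\subsection{Random Vector Quantization}
Each receiver has its own codebook of $2^B$ isotropic unit vectors. All codewords are independent of each other and of the channels. Receiver $k$ reports the codeword $\hat{\bh}_k$ that minimizes the quantization error $Z_k\triangleq1-|\bar{\bh}_k^H\hat{\bh}_k|^2$.

\subsection{Rate-Splitting Approach}
Fix a power splitting ratio $t\in(0,1]$ and put
\begin{equation}
a\triangleq Pt/2,\qquad P_c\triangleq P(1-t).
\end{equation}
In the RS-S scheme, the private message of receiver $k$ is sent with power $a$ along an isotropic unit vector $\bw_k$ of $\hat{\bh}_j^\bot$. The common message is sent with power $P_c$ along an isotropic unit vector $\bw_c$ of $\mathbb{C}^M$. The three precoders are drawn with independent randomness. Two properties follow directly from this construction.
\begin{itemize}
\item[(P1)] $(\bh_1,\bw_2)$, $(\bh_2,\bw_1)$ and $\bw_c$ are independent.
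\item[(P2)] The conditional law of $\bw_j$ given $\bh_k$ depends only on the line spanned by $\bh_k$, by the same rule for both receivers. Applying a unitary matrix to $\bh_k$ transforms this law by the same matrix.
\end{itemize}
We write the common gain, the private gain and the residual interference of receiver $k$ as
\begin{equation}
X_k\triangleq|\bh_k^H\bw_c|^2,\quad S_k\triangleq|\bh_k^H\bw_k|^2,\quad I_k\triangleq|\bh_k^H\bw_j|^2.
\end{equation}
By (P1), each $S_k$ is ${\rm Exp}(1)$, and $X_1,X_2$ are independent ${\rm Exp}(1)$ variables. These four variables are not jointly independent.

\emph{Decoding:} Each receiver decodes the common message, cancels it, and decodes its private message. The ergodic rates are
\begin{align}
R_c(t)&=\E\left[\log_2\left(1+\min_{k=1,2}\frac{P_cX_k}{1+aS_k+aI_k}\right)\right],\label{eq:Rc}\\
R_k(t)&=\E\left[\log_2\frac{1+aS_k+aI_k}{1+aI_k}\right].\label{eq:Rk}
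\end{align}
The benchmark is ZFBF with perfect CSIT, i.e., the same scheme with $t=1$ and $\hat{\bh}_k=\bar{\bh}_k$. Denoting its rates by $R_1^p$ and $R_2^p$, the sum rate loss is
\begin{equation}
\Delta R_S^{eq}(t)\triangleq R_1^p+R_2^p-R_1(t)-R_2(t)-R_c(t).
\end{equation}

\section{RS-S with equal feedback qualities}\label{sec:RS}
\subsection{Preliminary Calculations}
As in \cite{Hao15}, with $E_1$ the exponential integral, define
\begin{align}
\phi(b)&\triangleq e^{1/b}E_1(1/b)=\int_0^\infty\frac{b\,e^{-x}}{1+bx}\,dx,\label{eq:phi}\\
\kappa(t)&\triangleq\left(\frac{4}{Pt}-1\right)\phi\left(\frac{Pt}{4}\right)-1-\gamma.\label{eq:kappa}
\end{align}
Integration by parts gives $\phi(b)=\E[\ln(1+bS)]$ for $S\sim{\rm Exp}(1)$. In particular, $R_k^p=\phi(P/2)/\ln2$.

The first lemma recalls two classical facts. Part (a) is the usual representation of equally correlated Rayleigh fading (see, e.g., \cite{Chen04}), and part (b) is a complex two-variable version of \v{S}id\'ak's inequality \cite{Sidak67}.
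\begin{mylemma}\label{lem:gauss}
Let $\bv_1,\bv_2$ be fixed unit vectors, $\lambda=|\bv_1^H\bv_2|$, $\bg\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_M)$ and $G_k=|\bv_k^H\bg|^2$.
\begin{itemize}
\item[(a)] $(G_1,G_2)$ is distributed as $\big(|\sqrt{\lambda}\,z_0+\sqrt{1-\lambda}\,z_k|^2\big)_{k=1,2}$, where $z_0,z_1,z_2$ are independent $\mathcal{CN}(0,1)$ variables.
\item[(b)] For all real $x$ and $y$,
\[
\Pr(G_1>x,\,G_2>y)\geq\Pr(G_1>x)\Pr(G_2>y).
\]
\end{itemize}
\end{mylemma}
\emph{Proof:} see Appendix A.$\hfill\Box$

The second lemma replaces the private gains by independent copies. For $u,v\geq0$, define the random variable
\begin{equation}
L(u,v)\triangleq\ln\min\left\{\frac{X_1}{1+au},\,\frac{X_2}{1+av}\right\}.
\end{equation}
\begin{mylemma}\label{lem:replace}
Let $S_1',S_2'$ be ${\rm Exp}(1)$ variables, independent of each other and of everything else. Then
\begin{equation}
\E[L(S_1,S_2)]\geq\E[L(S_1',S_2')]=\kappa(t)-\ln2.\label{eq:replace}
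\end{equation}
\end{mylemma}
\emph{Proof:} see Appendix B.$\hfill\Box$

\subsection{Sum Rate Loss}
The following is \cite[Proposition 1]{Hao15}, for the exact rates \eqref{eq:Rc} and \eqref{eq:Rk}.
\begin{myprop}\label{prop:main}
For all integers $M\geq2$ and $B\geq0$, all $P>0$ and all $t\in(0,1]$,
\begin{multline}
\Delta R_S^{eq}(t)\leq2\epsilon(t)+2\log_2\left(1+\frac{PtM}{2(M-1)}2^{\frac{-B}{M-1}}\right)\\
-\log_2\left(1+\frac{P(1-t)}{2}e^{\kappa(t)}\right),\label{eq:main}
\end{multline}
where $\epsilon(t)\triangleq\frac{1}{\ln2}\left[\phi(\frac{P}{2})-\phi(\frac{Pt}{2})\right]$.
\end{myprop}
\emph{Proof:} see Appendix C.$\hfill\Box$

\underline{\emph{Connection with \cite{Jin06,Hao15}}}: The estimate of $\E[I_k]$ in Appendix C, and its use through Jensen's inequality, are due to \cite{Jin06}. The passage from the common rate to the mean logarithm of the SINR, also by Jensen's inequality, is taken from \cite{Hao15}. The identity \eqref{eq:Psi} replaces Assumption 1 of \cite{Hao15}. Our Lemma \ref{lem:replace} replaces Lemmas 2--4 of that paper, together with its independence approximation and its final integral.

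\begin{myremark}
\textbf{(Role of equal feedback qualities:)} Only Step 3 of Appendix B needs the two codebooks to have the same size. If $X_1,X_2,S_1,S_2$ are idealized as independent, which yields the distribution integrated in \cite{Hao15}, then Step 1 alone proves Lemma \ref{lem:replace}. Appendix C, with one budget for each receiver, then also gives the variant for unequal budgets \cite[Proposition 3]{Hao15}. We do not claim that variant in the exact model, and we do not treat the space-time scheme of \cite{Hao15}.
\end{myremark}

\subsection{Scaling Law of $B$}
The feedback scaling law \cite[Proposition 2]{Hao15} is the inverse of \eqref{eq:main}, so it too holds in the exact model.
\begin{myprop}
Let $\delta>1$ and $t\in(0,1]$ be such that
\begin{equation}
\eta\triangleq\frac{\sqrt{\delta\left(1+\frac{P(1-t)}{2}e^{\kappa(t)}\right)}}{t\,2^{\epsilon(t)}}-\frac1t>0.
\end{equation}
If $B\geq(M-1)\log_2\frac{PM}{2(M-1)\eta}$, then $\Delta R_S^{eq}(t)\leq\log_2\delta$.
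\end{myprop}
\emph{Proof:} The second term of \eqref{eq:main} is at most $2\log_2(1+t\eta)$, and with this value the three terms add up to $\log_2\delta$.$\hfill\Box$

\section{Conclusion}\label{sec:con}
We have proved the RS-S sum rate loss bound of \cite{Hao15}, with its original constants, without deriving the distribution of any SINR. The proof also explains why the simplifications made in \cite{Hao15} lead to a true bound. The interference neglected in the common rate is paid for by the interference discarded from the numerators of the private rates, and treating the channel gains as independent can only underestimate the mean logarithm of the resulting SINR.

\section*{Appendix}
\setcounter{subsection}{0}
\subsection{Proof of Lemma \ref{lem:gauss}}
Multiplying $\bv_2$ by a phase does not change $G_2$, so we may assume $\bv_1^H\bv_2=\lambda$. Then $(\bv_k^H\bg)_{k=1,2}$ and $(\sqrt{\lambda}z_0+\sqrt{1-\lambda}z_k)_{k=1,2}$ are circularly symmetric Gaussian pairs with the same covariance, which proves (a).

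Given $z_0$, the two variables in (a) are independent squared Rician variables (constants if $\lambda=1$). Their tail probabilities are nondecreasing in $|z_0|$, because the Marcum $Q$-function increases in its first argument. Two nondecreasing functions of $|z_0|$ have nonnegative covariance, which proves (b).$\hfill\Box$

\subsection{Proof of Lemma \ref{lem:replace}}
All expectations below are finite, since $\ln X$ and $\ln(1+aX)$ are integrable for $X\sim{\rm Exp}(1)$.

\emph{Step 1: Both gains replaced.} Given $S_1'$ and $S_2'$, the ratios $X_k/(1+aS_k')$ are independent ${\rm Exp}(1+aS_k')$ variables. Their minimum is ${\rm Exp}(2+aT)$, where $T=S_1'+S_2'$. The logarithm of an ${\rm Exp}(r)$ variable has mean $-\gamma-\ln r$. Hence, with $b=a/2=Pt/4$,
\begin{equation*}
\E[L(S_1',S_2')]=-\gamma-\ln2-\E[\ln(1+bT)].
\end{equation*}
Since $\Pr(T>x)=(1+x)e^{-x}$ and $\frac{b(1+x)}{1+bx}=1+\frac{b-1}{1+bx}$,
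\begin{align*}
\E[\ln(1+bT)]&=\int_0^\infty\frac{b(1+x)}{1+bx}e^{-x}dx\\
&=1+\left(1-\frac1b\right)\phi(b).
\end{align*}
This gives the equality in \eqref{eq:replace}.

\emph{Step 2: One gain replaced.} Condition on $(\bh_2,\bw_1,\bw_c,S_2')$. By (P1), $\bh_1$ is still $\mathcal{CN}(\mathbf{0},\mathbf{I}_M)$, while $C=X_2/(1+aS_2')$ is a positive constant. Write
\begin{equation*}
L(u,S_2')=\ln\min\{X_1,\,C(1+au)\}-\ln(1+au).
\end{equation*}
The last term has the same mean for $u=S_1$ and $u=S_1'$, as both are conditionally ${\rm Exp}(1)$. Lemma \ref{lem:gauss}(b), with $\bg=\bh_1$, $\bv_1=\bw_c$ and $\bv_2=\bw_1$, shows that for every $y$
\begin{multline*}
\Pr\big(X_1>y,\ C(1+aS_1)>y\big)\\
\geq\Pr\big(X_1>y,\ C(1+aS_1')>y\big).
\end{multline*}
So the minimum is stochastically larger for $u=S_1$ than for $u=S_1'$. Removing the conditioning, and repeating the argument with the receivers exchanged, we get
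\begin{equation}
\begin{aligned}
\E[L(S_1,S_2')]&\geq\E[L(S_1',S_2')],\\
\E[L(S_1',S_2)]&\geq\E[L(S_1',S_2')].
\end{aligned}\label{eq:one}
\end{equation}

\emph{Step 3: The interaction is a square.} By \eqref{eq:one}, it suffices to show that $\E[D]\geq0$, where
\begin{equation*}
D\triangleq L(S_1,S_2)-L(S_1,S_2')-L(S_1',S_2)+L(S_1',S_2').
\end{equation*}
We make the two receivers conditionally independent and identically distributed (i.i.d.), and then use the argument that shows the energy distance to be nonnegative \cite{Szekely13}.

Multiplying $X_1$ and $X_2$ by a common positive factor leaves $D$ unchanged. We may therefore rescale $\bw_c$ by an independent factor so that it becomes $\mathcal{CN}(\mathbf{0},\mathbf{I}_M)$. This vector is independent of the channels, the private precoders and $S_1',S_2'$. By Lemma \ref{lem:gauss}(a), we may thus compute $\E[D]$ with
\begin{align*}
X_k&=\|\bh_k\|^2\,|\sqrt{\lambda}\,z_0+\sqrt{1-\lambda}\,z_k|^2,\\
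S_k&=\|\bh_k\|^2\,|\bar{\bh}_k^H\bw_k|^2,
\end{align*}
where $\lambda=|\bar{\bh}_1^H\bar{\bh}_2|$ and $z_0,z_1,z_2$ are independent of everything else.

Condition on $\mathcal{F}=(\bar{\bh}_1,\bar{\bh}_2,z_0)$. By (P1) and (P2), the eight variables $\|\bh_k\|,\bw_k,z_k,S_k'$, $k=1,2$, are then independent, and only the laws of $\bw_1$ and $\bw_2$ depend on $\mathcal{F}$. Some unitary matrix exchanges the lines spanned by $\bar{\bh}_1$ and $\bar{\bh}_2$: adjust a phase to make $\bar{\bh}_1^H\bar{\bh}_2$ real, and reflect along $\bar{\bh}_1-\bar{\bh}_2$. By (P2), $|\bar{\bh}_1^H\bw_1|$ and $|\bar{\bh}_2^H\bw_2|$ therefore have the same conditional law. Hence the two triples $(X_k,S_k,S_k')$ are i.i.d. given $\mathcal{F}$. For $y>0$, so are the two variables
\begin{equation*}
J_k(y)\triangleq\mathbf{1}\left\{\frac{X_k}{1+aS_k}>y\right\}-\mathbf{1}\left\{\frac{X_k}{1+aS_k'}>y\right\}.
\end{equation*}
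Now $\ln p-\ln q=\int_0^\infty(\mathbf{1}\{p>y\}-\mathbf{1}\{q>y\})\frac{dy}{y}$ for $p,q>0$, and a minimum exceeds $y$ exactly when both of its entries do. Expanding the product $J_1J_2$ thus gives $D=\int_0^\infty J_1(y)J_2(y)\frac{dy}{y}$. Consequently,
\begin{equation*}
\E[D]=\int_0^\infty\E\Big[\big(\E[J_1(y)\,|\,\mathcal{F}]\big)^2\Big]\frac{dy}{y}\geq0.
\end{equation*}
Fubini's theorem applies because $|J_2|\leq1$ and $\int_0^\infty|J_1(y)|\frac{dy}{y}=\big|\ln\frac{1+aS_1}{1+aS_1'}\big|$ has finite mean.$\hfill\Box$

\subsection{Proof of Proposition \ref{prop:main}}
For $d_1,d_2>0$, let
\begin{align}
\Psi(d_1,d_2)&\triangleq\ln d_1+\ln d_2+\ln\left(1+P_c\min_{k=1,2}\frac{X_k}{d_k}\right)\nonumber\\
&=\ln\big(d_1d_2+P_c\min\{X_1d_2,\,X_2d_1\}\big).\label{eq:Psi}
\end{align}
The second form shows that $\Psi$ increases in both arguments. By \eqref{eq:Rc} and \eqref{eq:Rk}, the sum rate in nats, $R\triangleq(R_1(t)+R_2(t)+R_c(t))\ln2$, equals
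\begin{equation*}
\E[\Psi(1{+}aS_1{+}aI_1,\,1{+}aS_2{+}aI_2)]-\sum_{k=1}^2\E[\ln(1{+}aI_k)].
\end{equation*}
Deleting $aI_1$ and $aI_2$ from the arguments of $\Psi$ gives
\begin{align}
R&\geq2\phi(a)+\E\big[\ln\big(1{+}P_ce^{L(S_1,S_2)}\big)\big]-\sum_{k=1}^2\E[\ln(1{+}aI_k)]\nonumber\\
&\geq2\phi(a)+\ln\Big(1+\frac{P_c}{2}e^{\kappa(t)}\Big)-\sum_{k=1}^2\ln(1+a\E[I_k]).\label{eq:sum}
\end{align}
The second line uses Jensen's inequality, for the convex increasing function $\ln(1+P_ce^x)$ and for the concave function $\ln(1+ax)$, together with Lemma \ref{lem:replace}.

It remains to bound $\E[I_k]$. For an isotropic codeword $\bv$, the variable $|\bar{\bh}_k^H\bv|^2$ is beta$(1,M-1)$, so $(1-|\bar{\bh}_k^H\bv|^2)^{M-1}$ is uniform on $[0,1]$. Given $\bh_k$, the variable $Z_k^{M-1}$ is therefore the minimum of $2^B$ independent uniform variables, and has mean $1/(2^B+1)$. By Jensen's inequality, $\E[Z_k\,|\,\bh_k]\leq2^{-B/(M-1)}$. Moreover, isotropy in $\hat{\bh}_k^\bot$ gives
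\begin{equation*}
\E[\bw_j\bw_j^H\,|\,\bh_k,\hat{\bh}_k]=\frac{\mathbf{I}_M-\hat{\bh}_k\hat{\bh}_k^H}{M-1}.
\end{equation*}
Hence
\begin{equation}
\E[I_k]=\frac{\E[\|\bh_k\|^2Z_k]}{M-1}\leq\frac{M}{M-1}2^{\frac{-B}{M-1}}.\label{eq:I}
\end{equation}
Inserting \eqref{eq:sum} and \eqref{eq:I} into $\Delta R_S^{eq}(t)=(2\phi(P/2)-R)/\ln2$ yields \eqref{eq:main}.$\hfill\Box$

\end{document}
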